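\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PN}{\mathcal P_N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Mixing rates of circle extensions]{A short proof of Naud's theorem on the mixing rates of circle extensions of Anosov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Naud proved two lower bounds on the decay of correlations of analytic circle extensions of Anosov maps, together with almost sure rapid mixing. We give an elementary proof of the whole theorem. The Fourier matrix of the Koopman operator is triangular outside a finite block, up to an exponentially small error. This reduces both the deterministic lower bound and rapid mixing to estimates for a finite matrix. The probabilistic lower bound follows, in a stronger form, from Jensen's inequality.
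\end{abstract}

\maketitle

\section{Introduction}

Let $\T^d=\R^d/\Z^d$, let $M\in GL_2(\Z)$ be hyperbolic, and let $A$ be a real analytic diffeomorphism of $\T^2$ that preserves Lebesgue measure and is $C^1$-close to $M$. Let $J^u$ be its unstable Jacobian, and let
\[
P=P(-2\log J^u)<0
\]
be the topological pressure of $-2\log J^u$. For real analytic $\tau:\T^2\to\R$, define a map of $\T^3$ and its correlations by
\[
\widehat A_\tau(x,\omega)=(Ax,\omega+\tau(x)),\qquad
C_{\varphi,\psi}(n)=\int_{\T^3}(\varphi\circ\widehat A_\tau^{\,n})\,\psi .
\]
Integrals on tori are with respect to Lebesgue measure, which is the SRB measure here. The map $\widehat A_\tau$ is \emph{rapidly mixing} if $C_{\varphi,\psi}(n)=O(n^{-k})$ for every $k$ and all smooth $\varphi,\psi$ of mean zero. Let $\PN$ be the space of real trigonometric polynomials spanned by the Laplace eigenfunctions on $\T^2$ with eigenvalue at most $N$, equipped with its standard Gaussian measure.

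\begin{theorem}\label{main}
Suppose that $A$ is sufficiently $C^1$-close to $M$, and let $\eps>0$.
\begin{enumerate}
\item[(a)] For every real analytic $\tau$ there are real analytic $\varphi,\psi$ of mean zero with
\[
\limsup_{n\to\infty}|C_{\varphi,\psi}(n)|^{1/n}\ge e^{\frac52P-\eps}.
\]
\item[(b)] If $N\ge4\pi^2$, then $\widehat A_\tau$ is rapidly mixing for almost every $\tau\in\PN$.
\item[(c)] Let $\varphi=e^{2\pi i\omega}$ and $\psi=e^{-2\pi i\omega}$. For every $N\ge0$, with positive probability for $\tau\in\PN$,
\[
\limsup_{n\to\infty}|C_{\varphi,\psi}(n)|^{1/n}\ge e^{-\eps}>e^{\frac12P-\eps}.
\]
\end{enumerate}
\end{theorem}

Taking real or imaginary parts gives real valued observables in (a) and (c).

\subsection*{Previous results}
Naud \cite[Theorem 1]{Naud} proved (a), proved (b) for large $N$, and proved (c) with the bound $e^{P/2-\eps}$ for some analytic observables. For the lower bounds he uses the anisotropic Hilbert spaces of Faure--Roy \cite{FR} and Adam \cite{Adam}, singular value estimates, Fredholm determinants and a spectral expansion of correlations. For (b) he passes to symbolic dynamics and quotes Dolgopyat's transfer operator estimate \cite{Dol}. We know of no other proof of the theorem and no improvement of the exponent $5/2$.

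Related lower bounds for semiflows and flows are in \cite{Naud09,JZ}, and the statistics of traces for random $\tau$ are studied in \cite{Gos}. For volume preserving Anosov flows and their extensions, Ceki\'c and Lefeuvre \cite{CL} prove rapid mixing by semiclassical analysis on anisotropic spaces.

\subsection*{What is new}
The main contribution is a proof that uses none of the machinery just listed. Parts (a) and (b) both come from Proposition~\ref{trunc}: truncating the Koopman operator on $L^2$ at frequency $R$ gives a finite matrix that reproduces correlations and periodic orbit sums for a time exponential in $R$.
\begin{itemize}
\item For (a), we detect a large eigenvalue of this matrix at a time of order $\log R$, and test its eigenvector at a time of order $R$. The uniform boundedness principle then supplies the observables.
\item For (b), we bound the numerical radius of the same matrix. This replaces Dolgopyat's estimate by a short direct argument.
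\item Part (c) is independent of the rest and needs no hyperbolicity.
\end{itemize}
Two statements also become stronger. The threshold in (b) is sharp, since $\PN$ consists of constants for $N<4\pi^2$. The rate in (c) is arbitrarily close to $1$, with explicit observables. Naud's intermediate results about spectra on anisotropic spaces are neither used nor reproved. In particular, our observables in (a) may involve infinitely many frequencies in $\omega$.

Several ideas are borrowed. The contour shift and the computation of the trace in Section~\ref{sec:trunc} follow \cite{FR,Adam}. Exactly triangular Fourier matrices occur for special Anosov maps in \cite{SBJ}, and discarding the incoming and outgoing parts of a unitary operator is the idea of Lax and Phillips \cite{LP}. Averaging squared traces over the fibre frequency with a positive kernel is due to Naud. Excluding approximate eigenfunctions by a Diophantine condition is Dolgopyat's strategy, which we combine with Hopf's argument. The proof of (c) is a version of Herman's subharmonicity trick \cite{Her}.

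\section{Notation and standard facts}

Let $\Lambda>1$ and $\Lambda^{-1}$ be the moduli of the eigenvalues of $M$. For $\alpha\in\R^2$, let $\alpha_u,\alpha_s$ be its coordinates in a corresponding eigenbasis of $M^T$, and put $|\alpha|=\max(|\alpha_u|,|\alpha_s|)$. Write $Ax=Mx+a(x)$, with $a$ real analytic and $\Z^2$-periodic. We use $C^1$-closeness only to know that $A$ is a topologically mixing Anosov map and that
\begin{equation}\label{close}
|Da(x)^T\alpha|\le\delta|\alpha|\quad\text{for all }x,\alpha,\qquad\text{with }\ \delta<\kappa:=1-\Lambda^{-1}.
\end{equation}
Constants may depend on $A$ and $\tau$. We write $e(t)=e^{2\pi it}$ and $e_\alpha(x)=e(\alpha\cdot x)$. For a function $u$ on $\T^2$ we write $u_n=\sum_{j=0}^{n-1}u\circ A^j$.

We need the following textbook facts about $A$; see \cite[Chapters 3--4]{Bow} and \cite[Chapters 18 and 20]{KH}.
\begin{enumerate}
\item[(F1)] Periodic points are dense, and $A$ has local product structure: there are $K,d_0>0$ and $0<\theta<1$ such that, whenever $d(x,x')<d_0$, some $y$ satisfies $d(A^kx,A^ky)\le K\theta^k$ and $d(A^{-k}x',A^{-k}y)\le K\theta^k$ for all $k\ge0$.
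\item[(F2)] For real H\"older $u$, $\frac1n\log\sum_{A^nx=x}\exp u_n(x)\to P(u)$. Also $P(-\log J^u)=0$.
\end{enumerate}
The averages of $\log J^u$ under invariant probability measures have a positive lower bound, so (F2) gives $P<0$.

For $A^nx=x$ put $w_n(x)=|\det(DA^n(x)-I)|^{-1}$. The eigenvalues of $DA^n(x)$ have moduli $J$ and $1/J$, where $J=\prod_{j<n}J^u(A^jx)$ tends to infinity uniformly. Hence $w_n(x)=(1+o(1))/J$. Define
\[
S_q(n)=\sum_{A^nx=x}w_n(x)\,e(q\tau_n(x)),\qquad Z(n)=\sum_{A^nx=x}w_n(x)^2 .
\]
By (F2),
\begin{equation}\label{pressure}
S_0(n)=e^{o(n)},\qquad Z(n)=e^{nP+o(n)}.
\end{equation}

On functions $f(x)e(q\omega)$ with $q\in\Z$, composition with $\widehat A_\tau$ acts through the unitary operator
\[
U_qf=e(q\tau)\,f\circ A\qquad\text{on }L^2(\T^2).
\]
For an operator $W$ on $L^2(\T^2)$ and $\alpha,\beta\in\Z^2$, we write $W(\beta,\alpha)=\langle We_\alpha,e_\beta\rangle$.

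\section{Truncation to a finite matrix}\label{sec:trunc}

Let $H_R$ be the span of the $e_\alpha$ with $|\alpha|\le R$, so that $\dim H_R=O(R^2)$. Let $\Pi$ be the orthogonal projection onto $H_R$, and put
\[
B=B_{q,R}=\Pi U_q\Pi .
\]

\begin{prop}\label{trunc}
There is $c>0$ such that, for all large $R$, all $|q|\le cR$ and all $1\le n\le e^{cR}$,
\[
\|\Pi U_q^n\Pi-B^n\|\le e^{-cR},\qquad |S_q(n)-\Tr B^n|\le e^{-cR}.
\]
\end{prop}

\begin{proof}
We order the frequencies by the \emph{height}
\[
h(\alpha)=\begin{cases}|\alpha|&\text{if }|\alpha_u|\ge|\alpha_s|,\\ -|\alpha|&\text{otherwise.}\end{cases}
\]
For $\alpha,\beta\in\R^2$ and $m=\max(|\alpha|,|\beta|)$,
\begin{equation}\label{height}
h(\beta)\le h(\alpha)\quad\Longrightarrow\quad |M^T\alpha-\beta|\ge\kappa m .
\end{equation}
Indeed, the hypothesis forces $h(\alpha)=m$ or $h(\beta)=-m$. In the first case $|\alpha_u|=m$, so $|(M^T\alpha-\beta)_u|\ge\Lambda m-m\ge\kappa m$. In the second case $|\beta_s|=m$, so $|(M^T\alpha-\beta)_s|\ge m-m/\Lambda=\kappa m$.

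\medskip\noindent\emph{Step 1: entries that do not increase the height are small.}
Write $U=U_q$. Let $\alpha,\beta\in\Z^2$ satisfy $h(\beta)\le h(\alpha)$, and put $\xi=M^T\alpha-\beta$. Then
\[
U(\beta,\alpha)=\int_{\T^2}e\bigl(\xi\cdot x+\alpha\cdot a(x)+q\tau(x)\bigr)\,dx .
\]
Choose $v\in\R^2$, of norm $1$ in the norm dual to $|\cdot|$, with $\xi\cdot v=|\xi|$. The integrand is periodic and holomorphic in a fixed strip around $\R^2$, so we may replace $x$ by $x+irv$ for a small fixed $r>0$. By Taylor's formula, \eqref{close} and \eqref{height}, the imaginary part of the phase becomes
\[
r\bigl(|\xi|+\alpha\cdot Da(x)v+O(r|\alpha|+|q|)\bigr)\ \ge\ r\bigl((\kappa-\delta)m-O(rm+|q|)\bigr).
\]
Choosing first $r$ and then $c_0>0$ small, we obtain
\begin{equation}\label{entry}
|U(\beta,\alpha)|\le e^{-c_0m}\qquad\text{if }h(\beta)\le h(\alpha)\text{ and }|q|\le c_0m .
\end{equation}

\medskip\noindent\emph{Step 2: deleting these entries.}
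Put $c=c_0/4$. Let $E$ be the matrix that agrees with $U$ at the entries with $h(\beta)\le h(\alpha)$ and $m>R$, and is zero elsewhere. There are $O(t^4)$ pairs $(\alpha,\beta)$ with $m\le t$. So for large $R$, \eqref{entry} bounds the trace norm of $E$:
\[
\|E\|_{\rm tr}\le\sum_{\alpha,\beta}|E(\beta,\alpha)|\le e^{-3cR}.
\]
Put $V=U-E$. Since $U$ is unitary, $U^n-V^n=\sum_{j<n}U^{n-1-j}EV^j$ and $n\le e^{cR}$,
\begin{equation}\label{error}
\|U^n-V^n\|_{\rm tr}\le n\,e^{-3cR}(1+e^{-3cR})^n\le e^{-cR}.
\end{equation}

Expand the entries of $V^n$ as sums over paths in $\Z^2$, using only steps $\alpha\to\beta$ with $V(\beta,\alpha)\ne0$. Each such step either strictly increases the height or has both ends in the box
\[
\{|\alpha|\le R\}=\{-R\le h(\alpha)\le R\}.
\]
A path that leaves the box therefore reaches a height above $R$ and never returns. A closed path has a step that does not increase the height, so it meets the box and hence lies in it. As $\Pi V\Pi=B$, it follows that
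\[
\Pi V^n\Pi=B^n,\qquad \sum_\alpha V^n(\alpha,\alpha)=\Tr B^n .
\]
The trace norm dominates both the operator norm and the sum of the moduli of the diagonal entries. By \eqref{error}, it only remains to show that $\sum_\alpha U^n(\alpha,\alpha)=S_q(n)$.

\medskip\noindent\emph{Step 3: the diagonal sum.}
By \eqref{close} and \eqref{height}, each matrix $DA(x)^T$ strictly increases the height of every nonzero vector. Hence $DA^n(x)$ never has the eigenvalue $1$. So $F(x)=A^nx-x$ is a local diffeomorphism of $\T^2$, and therefore a finite covering. Changing variables,
\[
U^n(\alpha,\alpha)=\int e(q\tau_n(x))\,e_\alpha(F(x))\,dx=\int g\,e_\alpha,
\qquad g(y)=\sum_{F(x)=y}\frac{e(q\tau_n(x))}{|\det DF(x)|}.
\]
The function $g$ is smooth, so its Fourier coefficients sum to $g(0)=S_q(n)$.
\end{proof}

\section{Proof of (a)}

\noindent\emph{A large eigenvalue.}
Let $n$ be large and put $T=\lceil 2S_0(n)^2/Z(n)\rceil$. By \eqref{pressure}, $T=e^{-nP+o(n)}$. The Fej\'er kernel $K_T(t)=\sum_{|q|<T}(1-|q|/T)e(qt)$ is nonnegative, and $K_T(0)=T$. Keeping only the terms $x=y$ gives
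\[
\sum_{|q|<T}\Bigl(1-\frac{|q|}T\Bigr)|S_q(n)|^2
=\sum_{\substack{A^nx=x\\A^ny=y}}w_n(x)w_n(y)K_T\bigl(\tau_n(x)-\tau_n(y)\bigr)\ge TZ(n).
\]
The term $q=0$ is at most $TZ(n)/2$, and the weights $1-|q|/T$ sum to $T$. So some $q$ with $0<|q|<T$ satisfies $|S_q(n)|^2\ge Z(n)/2$.

Take $R=T/c$, and let $\lambda$ be an eigenvalue of $B_{q,R}$ of largest modulus. By Proposition~\ref{trunc} and \eqref{pressure},
\[
|\lambda|^n\ge\frac{|\Tr B^n|}{\dim H_R}\ge\frac{\sqrt{Z(n)/2}-e^{-cR}}{\dim H_R}\ge e^{\frac12nP+2nP+o(n)} .
\]
Put $\rho=e^{\frac52P-\eps/2}<1$. We have found arbitrarily large $R$ for which there are an integer $q$ with $0<|q|\le cR$ and a unit vector $f\in H_R$ such that $B_{q,R}f=\lambda f$ and $|\lambda|\ge\rho$.

\medskip\noindent\emph{From eigenvectors to observables.}
Fix $b>0$ so small that $\rho^b>e^{-c}$, and put $\ell=\lfloor bR\rfloor$. The function $\Phi(x,\omega)=f(x)e(q\omega)$ has mean zero because $q\ne0$. For large $R$, Proposition~\ref{trunc} at time $\ell$ gives
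\begin{equation}\label{long}
|C_{\Phi,\overline\Phi}(\ell)|=|\langle U_q^\ell f,f\rangle|\ge\rho^\ell-e^{-cR}\ge\tfrac12\rho^\ell .
\end{equation}
The frequencies $(\alpha,q)$ of $\Phi$ satisfy $|\alpha|+|q|\le L\ell$, where $L=2(1+c)/b$ does not depend on $R$. Put $\sigma=\eps/(8L)$. Let $X$ be the Hilbert space of mean zero functions on $\T^3$ with
\[
\|\varphi\|_X^2=\sum_{(\alpha,j)\in\Z^2\times\Z}|\widehat\varphi(\alpha,j)|^2e^{2\sigma(|\alpha|+|j|)}<\infty .
\]
Its elements are real analytic, and $\|\Phi\|_X=\|\overline\Phi\|_X\le e^{\eps\ell/8}$. By \eqref{long}, the continuous bilinear form
\[
Q_\ell(\varphi,\psi)=e^{-(\frac52P-\eps)\ell}\,C_{\varphi,\psi}(\ell)
\]
on $X$ has norm at least $\frac12e^{\eps\ell/4}$ for infinitely many $\ell$. The uniform boundedness principle, applied in each variable in turn, gives $\varphi,\psi\in X$ with $\sup_\ell|Q_\ell(\varphi,\psi)|=\infty$. These observables satisfy (a).\qed

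\section{Proof of (b)}

The covering $x\mapsto Ax-x$ is onto, so $A$ has a fixed point $y_0$. Choose a periodic point $y_1\ne y_0$, of period $p$, and put
\[
\Delta=\tau_p(y_1)-\tau_p(y_0).
\]
This is a linear functional of $\tau\in\PN$. It is not zero, because for $N\ge4\pi^2$ the space $\PN$ contains $\sum_{j=1}^2\cos\bigl(2\pi(x-y_0)_j\bigr)$, which attains its maximum only at $y_0$. Thus $\Delta$ is a nondegenerate Gaussian variable. The set of $t\in[0,1]$ with $|e(qt)-1|<q^{-2}$ has measure $O(q^{-2})$. By the Borel--Cantelli lemma, and since $\Delta$ is almost surely irrational, almost every $\tau\in\PN$ satisfies
\begin{equation}\label{dioph}
\inf_{q\ne0}\,q^2|e(q\Delta)-1|>0 .
\end{equation}
We show that \eqref{dioph} implies rapid mixing. Put $H_{q,R}=H_R$ for $q\ne0$, and let $H_{0,R}$ be the subspace of mean zero functions in $H_R$. The space $H_{q,R}$ is invariant under $B_{q,R}$.

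\begin{lemma}\label{radius}
Assume \eqref{dioph}. For all large $R$, all $|q|\le cR$ and all $f\in H_{q,R}$ with $\|f\|_2=1$,
\[
|\langle U_qf,f\rangle|\le1-2R^{-17}.
\]
\end{lemma}

\begin{proof}
Choose $z$ with $|z|=1$ so that $g=U_qf-zf$ satisfies $\|g\|_2^2=2-2|\langle U_qf,f\rangle|$. The Cauchy--Schwarz inequality for the Fourier series of $f$ gives $\|f\|_\infty=O(R)$ and $\Lip f=O(R^2)$. Hence $\Lip g=O(R^2)$. If $\|g\|_\infty>R^{-3}$, then $|g|\ge R^{-3}/2$ on a disc of radius comparable to $R^{-5}$. So $\|g\|_2^2$ is at least a constant times $R^{-16}$, which gives the lemma.

Suppose then that $\|g\|_\infty\le R^{-3}$. We derive a contradiction from the following observation.
\begin{itemize}
\item[$(*)$] If $\Lip u=O(R^2)$ and $\|u\circ A-u\|_\infty=O(R^{-3})$, then $u=\int u+O(R^{-2})$ uniformly.
\end{itemize}
To see this, let $d(x,x')<d_0$, take $y$ from (F1), and put $k=\lfloor R\rfloor$. Compare $x$ with $y$ after $k$ forward iterates, and $y$ with $x'$ after $k$ backward iterates. This gives
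\[
|u(x)-u(x')|\le4k\|u\circ A-u\|_\infty+2K\theta^k\Lip u=O(R^{-2}).
\]
Any two points of $\T^2$ are joined by a bounded number of such steps, which proves $(*)$.

Since $\bigl||f|\circ A-|f|\bigr|\le|g|$, we can apply $(*)$ to $|f|$. As $\|f\|_2=1$, we get $|f|=1+O(R^{-2})$.

If $q\ne0$, evaluate the inequality $\|U_q^pf-z^pf\|_\infty\le pR^{-3}$ at $y_0$ and $y_1$. It gives $e(q\tau_p(y_j))=z^p+O(R^{-3})$ for $j=0,1$. Hence $|e(q\Delta)-1|=O(R^{-3})$, which contradicts \eqref{dioph} for large $R$.

If $q=0$, then $g(y_0)=(1-z)f(y_0)$ gives $z=1+O(R^{-3})$. So $(*)$ applies to $f$ itself. Since $\int f=0$, we get $f=O(R^{-2})$, which contradicts $\|f\|_2=1$.
\end{proof}

Let $|\zeta|\ge1-R^{-17}$. By Lemma~\ref{radius}, $|\langle(\zeta-B)f,f\rangle|\ge R^{-17}$ for all unit vectors $f\in H_{q,R}$. So $\zeta-B$ is invertible on this finite dimensional space, and its inverse has norm at most $R^{17}$. Cauchy's formula $B^n=\frac1{2\pi i}\oint\zeta^n(\zeta-B)^{-1}d\zeta$ on the circle $|\zeta|=1-R^{-17}$ gives
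\[
\bigl\|B^n|_{H_{q,R}}\bigr\|\le R^{17}\exp(-nR^{-17}).
\]

Now let $\varphi,\psi$ be smooth of mean zero, let $n$ be large, and take $R=n^{1/18}$. Truncate the Fourier series of $\varphi$ and $\psi$ to the frequencies $|\alpha|\le R$, $|q|\le cR$. This changes them by $O(R^{-k})$ in $L^2$, for every $k$. Apply Proposition~\ref{trunc} and the last bound to each $q$, and sum over $q$ by Cauchy--Schwarz. The result is
\[
|C_{\varphi,\psi}(n)|\le\bigl(R^{17}e^{-R}+e^{-cR}\bigr)\|\varphi\|_2\|\psi\|_2+O(R^{-k})=O(n^{-k/18})
\]
for every $k$. This proves (b).\qed

\section{Proof of (c)}

For $\varphi=e(\omega)$ and $\psi=e(-\omega)$ we have $C_{\varphi,\psi}(n)=\int e(\tau_n(x))\,dx$. Define a Borel function $\gamma:\PN\to[-\infty,0]$ by
\[
\gamma(\tau)=\limsup_{n\to\infty}\frac1n\log\Bigl|\int_{\T^2}e(\tau_n(x))\,dx\Bigr| .
\]
Fix $\tau\ne0$ and consider the entire functions
\[
G_n(s)=\int_{\T^2}e\bigl(s\,(\tau_n(x)+n\|\tau\|_\infty)\bigr)\,dx .
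\]
Since $0\le\tau_n+n\|\tau\|_\infty\le2n\|\tau\|_\infty$, we have $|G_n(s)|\le1$ for $\im s\ge0$, and $G_n(it)\ge e^{-4\pi nt\|\tau\|_\infty}$ for $t>0$. Let $\nu_t$ be the probability measure $\frac{t\,ds}{\pi(s^2+t^2)}$ on $\R$. Jensen's inequality for bounded holomorphic functions on the upper half-plane gives
\[
\int_\R\frac1n\log|G_n(s)|\,d\nu_t(s)\ge\frac1n\log G_n(it)\ge-4\pi t\|\tau\|_\infty .
\]
The integrands are nonpositive, and their upper limit is $\gamma(s\tau)$. By Fatou's lemma,
\[
\int_\R\gamma(s\tau)\,d\nu_t(s)\ge-4\pi t\|\tau\|_\infty .
\]
For small $t$ the right side exceeds $-\eps$. So the set $\{\gamma>-\eps\}$ meets every line through the origin of $\PN$ in a set of positive length. By polar coordinates it has positive Lebesgue measure, and hence positive Gaussian measure. This proves (c).\qed

\end{document}
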